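\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\nat}{{\mathrm{nat}}}

\begin{document}

\title{Multiplicative bundle gerbes and primitive classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Carey, Johnson, Murray, Stevenson and Wang that a bundle gerbe over a compact connected Lie group $G$ is multiplicative exactly when its Dixmier-Douady class comes from $H^4(BG,\ZZ)$. Each of the two conditions is shown to mean that the class is primitive. The tools are the Mayer-Vietoris sequence, the K\"unneth formula and one integration over $G$. We deduce the refinement of the theorem to Deligne cohomology, and determine for which notion of Chern-Simons theory that refinement holds.
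\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{DW} Dijkgraaf and Witten explained the passage from Chern-Simons theory to the Wess-Zumino-Witten model by means of the transgression
\[
\tau\colon H^4(BG,\ZZ)\longrightarrow H^3(G,\ZZ).
\]
Carey, Johnson, Murray, Stevenson and Wang \cite{CJMSW} found the geometric meaning of its image. It consists of the Dixmier-Douady classes of the multiplicative bundle gerbes over $G$. Their proof uses the classification of bundle 2-gerbes and a universal bundle 2-gerbe over $K(\ZZ,4)$.

The shortest earlier proof that we know is also indicated in \cite{CJMSW}, and rests on work of Brylinski and McLaughlin. One classifies multiplicative gerbes by a sheaf cohomology group of the simplicial manifold $BG_\bullet$ (\cite[Theorem 5.7]{BM}, \cite[Proposition 1.7]{Bry}). One then identifies this group with $H^4(BG,\ZZ)$ \cite[Proposition 1.5]{Bry}, and finally identifies the forgetful map with $\tau$.

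More direct arguments are known for simple groups. Waldorf \cite[Example 1.5]{Wal} treats the simply connected ones by choosing a product and an associator and then rescaling the associator. Gaw\c{e}dzki and Waldorf \cite{GW} use equivariant gerbes on the universal cover to show, for all compact simple groups, that the only obstruction lies on $G\times G$.

Our starting point is that the theorem asks only whether a multiplicative structure exists, and this can be decided without classifying such structures. Call $x\in H^3(G,\ZZ)$ \emph{primitive} if
\[
m^*x=p_1^*x+p_2^*x\qquad\text{on } G\times G,
\]
where $m$ is the product and $p_1,p_2$ are the projections. We compare each side of the theorem with this one equation. Gerbes then never have to be related to $BG$, and no 2-gerbes, simplicial covers, simplicial sheaves, spectral sequences or structure theory of Lie groups are needed.

Throughout, $G$ is a compact connected Lie group. This includes the setting of \cite[Section 3]{CJMSW}, where $\tau$ and its refinement $\Psi$ are defined for compact connected semi-simple groups. We prove the following two results (Theorem \ref{main} and Theorem \ref{refined}), which correspond to Theorems 5.8 and 5.9 of \cite{CJMSW}.

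\begin{enumerate}
\item {\sl For a bundle gerbe over $G$ it is equivalent to be multiplicative, to have a primitive Dixmier-Douady class, and to have its Dixmier-Douady class in the image of $\tau$.}
\item {\sl A bundle gerbe over $G$ with connection and curving is multiplicative exactly when its Deligne class is in the image of $\Psi\colon H^3(BG,\cD^3)\to H^2(G,\cD^2)$.}
\end{enumerate}

The second statement needs a comment. In \cite{CJMSW} a Chern-Simons theory means in some places a Deligne class on $BG$, and in others a Deligne class attached naturally to all $G$-connections. With the first meaning, and with the classifying map that defines $\Psi$ chosen to be an embedding, we prove Theorem 5.9 of \cite{CJMSW} as stated. With the second meaning that statement is false (Remark \ref{counter}), and we prove the corrected form, in which the curving may be changed by a 2-form on $G$.

The separate ingredients are classical. Proposition \ref{top} is a special case of G.~W.~Whitehead's theorem on the homology suspension \cite{Whi}. We prove it directly on Milnor's join \cite{Mil}. Lemma \ref{exact} is a case of the normalisation of cocycles of Eilenberg and Mac Lane \cite{EM}. Averaging over $G$ is the usual reason for the vanishing of differentiable cohomology used in \cite{Bry}. The plan of correcting first the product and then the associator is that of \cite{Wal,GW}. Our contribution is to combine these into a proof for all compact connected groups that bypasses the classification. From \cite{CJMSW} we use only definitions.

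Section \ref{sec:top} deals with $\tau$ and Section \ref{sec:gerbe} with bundle gerbes. Together they prove the first result. The second is deduced in Section \ref{sec:CS}.

\section{Transgression and primitive classes}\label{sec:top}

In this Section we determine the image of $\tau$. Cohomology has integer coefficients unless others are shown. The face maps $d_0,\dots,d_n\colon G^n\to G^{n-1}$ are the usual ones: $d_0$ omits the first entry, $d_n$ omits the last, and for $0<i<n$ the map $d_i$ multiplies the entries in places $i$ and $i+1$. We put $\delta=\sum_i(-1)^id_i^*$. Thus $x\in H^3(G)$ is primitive when $\delta x=0$.

We use normalised singular cochains, so that a point has no non-zero cochains of positive degree. Let $\pi\colon EG\to BG$ be the universal bundle and $\phi$ a 4-cocycle on $BG$. Write $\pi^*\phi=d\kappa$. The restriction of $\kappa$ to a fibre $eG\cong G$ is a cocycle, and $\tau(\phi)$ is by definition its class. We write $\phi(P)$ for the characteristic class of a principal $G$-bundle $P$ defined by $\phi$.

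\begin{lemma}\label{clutch}
Let $P$ be a principal $G$-bundle over a paracompact space $X$ which is the union of open sets $X_0$ and $X_1$. Suppose $P$ has sections $s_i$ over $X_i$, with $s_1=s_0\gamma$ on $X_0\cap X_1$. Then
\[
\phi(P)=\partial\,\gamma^*\tau(\phi),
\]
where $\partial\colon H^3(X_0\cap X_1)\to H^4(X)$ is the Mayer-Vietoris map.
\end{lemma}

\begin{proof}
Let $\alpha,p\colon EG\times G\to EG$ be the action and the projection. Since $\pi\alpha=\pi p$, the cochain $\alpha^*\kappa-p^*\kappa$ is closed. On $\{e\}\times G$ it represents $\tau(\phi)$. As $EG$ is contractible, its class is the pull-back of $\tau(\phi)$ from $G$.

Use a bundle map $P\to EG$ to regard the $s_i$ as maps to $EG$. The resulting cocycle for $\phi(P)$ equals $d(s_i^*\kappa)$ on $X_i$. Hence $\phi(P)$ is $\partial$ of the class of
\[
s_1^*\kappa-s_0^*\kappa=(s_0,\gamma)^*(\alpha^*\kappa-p^*\kappa),
\]
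and this class is $\gamma^*\tau(\phi)$.
\end{proof}

\begin{proposition}\label{top}
The image of $\tau$ is the group of primitive classes in $H^3(G)$.
\end{proposition}

\begin{proof}
Let $E=G*G*G$ be the join, with points $t_0g_0+t_1g_1+t_2g_2$ and the diagonal right action of $G$, and let $B=E/G$. A join of three path-connected spaces is 4-connected \cite[Lemma 2.3]{Mil}. The classifying map $B\to BG$ has homotopy fibre $E$, so it is an isomorphism on $H^4$.

Cover $B$ by the three open sets $U_i=\{t_i>0\}$, and write $U_{ij}$ and $U_{012}$ for their intersections. Setting $g_i=1$ gives a section of $E$ over $U_i$, and the transition functions are $\gamma_{ij}=g_ig_j^{-1}$. Move $(t_0,t_1,t_2)$ linearly to a vertex, to the midpoint of an edge, or to the barycentre. This shows that $U_i$ is contractible and that
\[
\gamma_{ij}\colon U_{ij}\to G,\qquad (\gamma_{01},\gamma_{12})\colon U_{012}\to G^2
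\]
are homotopy equivalences. Since $\gamma_{02}=\gamma_{01}\gamma_{12}$, they turn the inclusions of $U_{012}$ in $U_{12}$, $U_{02}$, $U_{01}$ into $d_0$, $d_1$, $d_2$.

Put $V=U_0\cup U_1$. The Mayer-Vietoris map $\partial\colon H^3(G)\to H^4(V)$ is an isomorphism, and $\phi(E)|_V=\partial\tau(\phi)$ by Lemma \ref{clutch}. So $x$ lies in the image of $\tau$ exactly when $\partial x$ extends to $B=V\cup U_2$. As $U_2$ is contractible, this happens exactly when $\partial x$ vanishes on $V\cap U_2=U_{02}\cup U_{12}$.

By naturality, the restriction of $\partial x$ to $U_{02}\cup U_{12}$ is the image of $d_2^*x$ under the Mayer-Vietoris map of that union. It therefore vanishes exactly when
\[
d_2^*x=d_1^*y-d_0^*z\qquad\text{for some } y,z\in H^3(G).
\]
Restricting this equation to $G\times 1$ gives $x=y$, and restricting it to $1\times G$ gives $y=z$. So it can be solved if and only if $\delta x=0$.
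\end{proof}

\section{Multiplicative structures on bundle gerbes}\label{sec:gerbe}

In this Section we show that primitivity is also the condition for a bundle gerbe to be multiplicative. We first spell out the definition. Line bundles are hermitian and, like sections, are smooth unless we say otherwise.

A bundle gerbe $\cG=(Q,Y)$ over $M$ is a surjective submersion $Y\to M$ and a line bundle $Q\to Y^{[2]}=Y\times_MY$ with an associative product. A trivialisation is a line bundle $J\to Y$ with an isomorphism of bundle gerbes $\pi_1^*J^*\otimes\pi_2^*J\cong Q$. The Dixmier-Douady class $DD(\cG)\in H^3(M)$ is natural and additive, and it vanishes exactly when a trivialisation exists \cite{Mur}.

Let $M=G$. Denote by $Y_n$ the manifold of tuples $(g_1,\dots,g_n;(y_{ij})_{0\le i<j\le n})$ with $y_{ij}\in Y$ lying over $g_{i+1}\cdots g_j$. Omitting an index gives face maps $Y_n\to Y_{n-1}$ which cover the $d_i$. We apply $\delta$ to line bundles, unit sections, $U(1)$-valued functions and bundle gerbes by taking alternating products of pull-backs. For a line bundle $N$ the factors of $\delta\delta N$ cancel in pairs. In the resulting canonical trivialisation, $\delta\delta\nu=1$ for every unit section $\nu$ of $N$, continuous or not.

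Suppose $J\to Y_2$ trivialises the bundle gerbe $\delta\cG=(\delta Q,Y_2)$ over $G^2$. Then $\delta J$ trivialises the canonically trivial bundle gerbe $\delta\delta\cG$, so it descends from $Y_3$ to a line bundle $\cL_J$ over $G^3$. This is the associator line bundle. The canonical trivialisation of $\delta\delta J$ descends to one of $\delta\cL_J$. A unit section $s$ of $\cL_J$ therefore gives a function $\delta s\colon G^4\to U(1)$.

\begin{definition}[{\cite[Definition 4.1, Remark 4.2, Definition 5.1]{CJMSW}}]
The bundle gerbe $\cG$ is \emph{multiplicative} if there are a trivialisation $J$ of $\delta\cG$ and a unit section $s$ of $\cL_J$ with $\delta s=1$.
\end{definition}

We may tensor $J$ with a line bundle $K$ pulled back from $G^2$, and multiply $s$ by a function $v\colon G^3\to U(1)$. For any $J$ and $s$ we have
\begin{equation}\label{rules}
\cL_{J\otimes K}=\cL_J\otimes\delta K,\qquad
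\delta(vs)=\delta v\cdot\delta s,\qquad
\delta(\delta s)=1 .
\end{equation}
The first two identities are immediate. For the third, choose a unit vector $\nu$ in each fibre of $J$, with no regard to continuity. On $Y_3$ write $s=\sigma\cdot\delta\nu$, where $\sigma$ is a function. Then $\delta s=\delta\sigma$ on $Y_4$, so $\delta(\delta s)=\delta\delta\sigma=1$ on $Y_5$, which maps onto $G^5$.

\begin{lemma}\label{exact}
The following two sequences are exact in the middle:
\[
H^2(G^2)\xrightarrow{\delta}H^2(G^3)\xrightarrow{\delta}H^2(G^4),
\qquad
H^1(G^3)\xrightarrow{\delta}H^1(G^4)\xrightarrow{\delta}H^1(G^5).
\]
\end{lemma}

\begin{proof}
We denote pull-backs by substitution of variables. Let $\lambda\in H^2(G^3)$ satisfy $\delta\lambda=0$, and put $\mu(g,h)=\lambda(1,1,h)-\lambda(g,1,1)$. Then
\[
\delta\mu(g,h,k)=\lambda(gh,1,1)-\lambda(h,1,1)+\lambda(1,1,hk)-\lambda(1,1,h).
\]
The equation $\delta\lambda=0$, taken at $(1,1,h,k)$, $(g,1,1,k)$ and $(g,h,1,1)$, reads
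\begin{align*}
\lambda(1,h,k)&=\lambda(1,1,hk)-\lambda(1,1,h),\\
\lambda(g,1,k)&=\lambda(g,1,1)+\lambda(1,1,k),\\
\lambda(g,h,1)&=\lambda(gh,1,1)-\lambda(h,1,1).
\end{align*}
So $\lambda$ and $\delta\mu$ agree on each of the subgroups $g=1$, $h=1$ and $k=1$. Since $G$ is connected and $H^1(G)$ is free, the K\"unneth formula gives
\[
H^2(G^3)=\bigoplus_i H^2(G)\ \oplus\ \bigoplus_{i<j}H^1(G)\otimes H^1(G).
\]
Each summand involves at most two factors of $G^3$, so the three restrictions determine a class. Hence $\lambda=\delta\mu$.

In degree one, $H^1(G^n)=H^1(G)^n$ and $m^*a=(a,a)$. This gives
\[
\delta(a_1,a_2,a_3,a_4)=(-a_1,0,a_2-a_3,0,a_4).
\]
The kernel consists of the classes $(0,a,a,0)=\delta(0,a,0)$.
\end{proof}

\begin{proposition}\label{geom}
A bundle gerbe $\cG$ over $G$ is multiplicative if and only if $DD(\cG)$ is primitive.
\end{proposition}

\begin{proof}
Since $DD(\delta\cG)=\delta DD(\cG)$, a trivialisation $J$ of $\delta\cG$ exists exactly when $DD(\cG)$ is primitive. It remains to start from any $J$ and reach a pair $(J,s)$ with $\delta s=1$. We use (\ref{rules}) to make three corrections.

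As $\delta\cL_J$ is trivial, $\delta c_1(\cL_J)=0$. By Lemma \ref{exact}, $c_1(\cL_J)=\delta c_1(K)$ for a line bundle $K$ over $G^2$. Replace $J$ by $J\otimes K^*$. Now $\cL_J$ is trivial, and we choose a unit section $s$.

The homotopy class of $\delta s\colon G^4\to U(1)$ is an element of $H^1(G^4)$ killed by $\delta$. By Lemma \ref{exact}, $\delta s$ is homotopic to $\delta v$ for a smooth $v\colon G^3\to U(1)$. Replace $s$ by $v^{-1}s$. Now $\delta s=e^{2\pi ia}$ for a smooth $a\colon G^4\to\RR$.

The function $\delta a$ on the connected manifold $G^5$ is integer valued. At $(1,\dots,1)$ its six terms cancel, so $\delta a=0$. Put
\[
b(g_1,g_2,g_3)=\int_G a(g_1,g_2,g_3,h)\,dh,
\]
where $dh$ is Haar measure of mass one. Integrate $\delta a(g_1,\dots,g_4,h)=0$ over $h$. By invariance of $dh$ the first five terms give $\delta b$, and the last gives $-a$. Thus $\delta b=a$, and the section $e^{-2\pi ib}s$ has $\delta(e^{-2\pi ib}s)=1$.
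\end{proof}

Propositions \ref{top} and \ref{geom} together prove the main theorem.

\begin{theorem}\label{main}
Let $\cG$ be a bundle gerbe over a compact connected Lie group $G$. The following are equivalent:
\begin{enumerate}
\item $\cG$ is multiplicative;
\item $DD(\cG)$ is primitive;
\item $DD(\cG)$ is in the image of $\tau\colon H^4(BG,\ZZ)\to H^3(G,\ZZ)$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $G$ is semi-simple then $H^1(G)=0$, and the second correction is not needed. Moreover $\delta x$ vanishes on $G\times1$ and $1\times G$, so by the K\"unneth formula it lies in $\operatorname{Tor}(H^2(G),H^2(G))$. Hence $\cG^{\otimes n}$ is multiplicative whenever $n$ annihilates $\pi_1(G)$.

For $G=SO(3)$ the generator of $H^3(G)$ reduces modulo 2 to $w^3$, where $w$ generates $H^1(G,\ZZ/2)$, and $\delta(w^3)=w^2\times w+w\times w^2\ne0$. So exactly the even classes are multiplicative, in agreement with \cite[Remark 5.10]{CJMSW}.
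\end{remark}

\section{The Chern-Simons to Wess-Zumino-Witten correspondence}\label{sec:CS}

In this Section we pass to bundle gerbes with connection and curving. As in \cite[Remark 4.2]{CJMSW}, such a bundle gerbe is called multiplicative when the underlying bundle gerbe is.

We need the following standard facts on Deligne cohomology \cite{Bry0,HS}. There is a natural exact sequence
\begin{equation}\label{deligne}
\Omega^p(M)\xrightarrow{\ \iota\ }H^p(M,\cD^p)\xrightarrow{\ c\ }H^{p+1}(M,\ZZ)\longrightarrow0,
\end{equation}
and the curvature of $\iota(\rho)$ is $d\rho$. A bundle gerbe with connection and curving has a class $d(\cG)\in H^2(M,\cD^2)$ with $c(d(\cG))=DD(\cG)$. Adding $\rho\in\Omega^2(M)$ to the curving adds $\iota(\rho)$ to this class. Finally, there is a homomorphism
\[
\int_{S^1}\colon H^3(S^1\times G,\cD^3)\to H^2(G,\cD^2)
\]
which commutes with $\iota$, $c$ and curvature.

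The correspondence of \cite{CJMSW} is built from the principal $G$-bundle
\[
\cP=(\RR\times G\times G)\big/\,(t,g,k)\sim(t+1,g,gk)
\]
over $S^1\times G$. It is described there by paths $h$ with $h(t+1)=h(1)h(t)$, and $[h,t,k]\mapsto[t,h(1),h(t)k]$ identifies the two descriptions. We fix any connection $\bA$ on $\cP$.

\begin{lemma}\label{circle}
For $\phi\in H^4(BG)$ we have $\int_{S^1}\phi(\cP)=\pm\tau(\phi)$.
\end{lemma}

\begin{proof}
Cover $S^1$ by the arcs $0<t<1$ and $-\frac12<t<\frac12$, and take the section $[t,g,1]$ over each. The transition function is $1$ on one component of the overlap and $g$ on the other. Lemma \ref{clutch} gives $\phi(\cP)=\partial(0,\tau(\phi))=\pm[dt]\times\tau(\phi)$.
\end{proof}

Two groups of Chern-Simons theories occur in \cite{CJMSW}. Definition 3.1 there uses the group $\cD_3(G)$ of assignments $(P,A)\mapsto\chi(P,A)\in H^3(M,\cD^3)$ which are natural for maps of $G$-bundles with connection. Sections 6 and 7 there use $H^3(BG,\cD^3)$, so that any 3-form on $BG$ may be added to a theory. (See \cite{Bec} for the splitting of the latter group into Cheeger-Simons classes and topologically trivial ones.) Accordingly there are two versions of the correspondence:
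\begin{align*}
\Psi_\nat&\colon\cD_3(G)\to H^2(G,\cD^2), & \chi&\mapsto\int_{S^1}\chi(\cP,\bA),\\
\Psi&\colon H^3(BG,\cD^3)\to H^2(G,\cD^2), & \xi&\mapsto\int_{S^1}f^*\xi .
\end{align*}

Here $f\colon S^1\times G\to BG$ classifies $(\cP,\bA)$. As in \cite{CJMSW} we embed $G$ in $U(N)$ and let $EG$ be the manifold of isometries $u$ from $\CC^N$ to a separable Hilbert space. Its connection is the $\mathfrak g$-component of $u^*du$. By the theorem of Narasimhan and Ramanan \cite{NR}, $\bA$ is induced by an equivariant map $u\colon\cP\to EG$ whose values are isometries into one finite dimensional subspace.

No particular $f$ is singled out in \cite{CJMSW}, and we choose it to be an embedding. To do so, take an embedding $j$ of $S^1\times G$ in an open hemisphere of a real unit sphere, and replace $u$ by $u\otimes j$. This leaves $u^*du$ unchanged, since $\langle j,dj\rangle=0$. The new $f$ is an embedding, because $j$ is recovered smoothly from the projection $uu^*\otimes jj^*$.

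\begin{theorem}\label{refined}
Let $\cG$ be a bundle gerbe with connection and curving over a compact connected Lie group $G$. The following are equivalent:
\begin{enumerate}
\item $\cG$ is multiplicative;
\item $d(\cG)\in\im\Psi$;
\item $d(\cG)+\iota(\rho)\in\im\Psi_\nat$ for some $\rho\in\Omega^2(G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We claim that
\[
c(\im\Psi)=\im\tau=c(\im\Psi_\nat).
\]
The first equality follows from Lemma \ref{circle} and the surjectivity of $c$ on $BG$. For the second, Lemma \ref{circle} reduces us to showing that the classes $c(\chi(\cP,\bA))$ are exactly the classes $\phi(\cP)$. Cheeger and Simons \cite[Theorem 2.2]{CS} give, for each $\phi\in H^4(BG)$, an element $\chi\in\cD_3(G)$ with $c(\chi(P,A))=\phi(P)$ for all $(P,A)$. Conversely, let $\chi$ be given. The map $f$ factors through the quotient $B'\subset BG$ of a finite dimensional Stiefel manifold, which we take so large that $H^4(BG)\cong H^4(B')$. The value of $c\circ\chi$ on the bundle over $B'$ is then a class $\phi$, and $c(\chi(\cP,\bA))=\phi(\cP)$ by naturality.

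By Theorem \ref{main} and (\ref{deligne}), condition (1) is now equivalent to (3), and also to $d(\cG)\in\im\Psi+\iota\,\Omega^2(G)$. It remains to see that $\iota(\rho)\in\im\Psi$ for every $\rho\in\Omega^2(G)$. Since $f$ embeds a compact manifold, a partition of unity gives a 3-form $C$ on $BG$ with $f^*C=dt\wedge\rho$. Then $\Psi(\iota(C))=\pm\iota(\rho)$.
\end{proof}

\begin{remark}\label{counter}
The form $\rho$ cannot be omitted from (3). Freed and Hopkins \cite{FH} proved that every differential form attached naturally to $G$-connections is a Chern-Weil form. So the curvature of any class in $\im\Psi_\nat$ is $\int_{S^1}\Phi(F_\bA)$ for an invariant quadratic polynomial $\Phi$, and these forms fill only a finite dimensional space. On the other hand the trivial bundle gerbe with any curving $\rho$ is multiplicative, and its curvature is $d\rho$. Such forms fill an infinite dimensional space once $\dim G\ge3$.

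Thus for every non-trivial semi-simple $G$ there are multiplicative bundle gerbes whose Deligne class is not in $\im\Psi_\nat$. Theorem 5.9 of \cite{CJMSW} must therefore be read as (1)$\Leftrightarrow$(2), or corrected to (1)$\Leftrightarrow$(3).
\end{remark}

\end{document}
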